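\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}\ }
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\LR}{\binom{L}{R}}

\title{\bf The Graham-Pollak Theorem Modulo an Odd Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_p(n)$ be the least number of complete bipartite graphs that
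cover every edge of $K_n$ a number of times congruent to $1$ modulo the
prime $p$. Radhakrishnan, Sen and Vishwanathan showed that
$b_p(n)\le\ceil{n/2}$ for a sparse infinite set of $n$, and the case
$p=2$ has since been solved. We determine $b_p(n)$ exactly for every
odd prime $p$ and all sufficiently large $n$. It equals $\floor{n/2}$,
$\floor{n/2}+1$ or $\floor{n/2}+2$, according to an explicit rule that
depends on $n\bmod 4p$. The lower bounds hold for all $n\ge2$.

The main tool converts a depth-three circuit for the second elementary
symmetric polynomial over $\GF(p)$, with almost arbitrary coefficients,
into a cover of a larger complete graph. The conversion adds just one
multiplication gate for every two new variables.
\end{abstract}

\section{Introduction}

\subsection{The Graham-Pollak theorem}

A {\em biclique} is a complete bipartite graph on some of the vertices
of the complete graph $K_n$. The edges of $K_n$ can be partitioned into
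$n-1$ stars, and Graham and Pollak~\cite{gp} proved that other bicliques
do no better.
\begin{quote}
{\bf Theorem} {\it Every partition of the edges of $K_n$ into bicliques
has at least $n-1$ parts.}
\end{quote}
The known algebraic proofs use the ordering of the real numbers, and the
statement fails when edges are counted modulo a prime $p$. A list of
bicliques is a {\em $1\bmod p$ cover} of $K_n$ if the number of its
members containing any given edge is $1\bmod p$. We write $b_p(n)$ for
the least length of such a list. A rank argument gives
$b_p(n)\ge\floor{n/2}$.

\subsection{The odd cover problem}

The case $p=2$ is the odd cover problem of Babai and Frankl~\cite{bf}.
Radhakrishnan, Sen and Vishwanathan~\cite{rsv} found $b_2(n)$ for
infinitely many $n$. Buchanan et al.~\cite{b1} determined it to within
one for all $n$. Odd $n$ were settled independently by Buchanan et
al.~\cite{b2} and by Leader and Tan~\cite{lt}. Huang, Yang and
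Chen~\cite{hyc} then completed the solution: $b_2(n)=n/2+1$ if
$n\equiv4,6\bmod 8$ or $n=10$, and $b_2(n)=\ceil{n/2}$ for all other
$n\ge2$.

\subsection{Odd primes and $\Sigma\Pi\Sigma$ circuits}

For odd $p$, the closest earlier work is still~\cite{rsv}. It shows that
$b_p(n)=n/2$ when $n=2(q^2+q+1)$ for a prime power $q\equiv-1\bmod 2p$.
By deleting vertices, and using the prime number theorem for
progressions, one gets $b_p(n)=(\frac12+o(1))n$. We know of no later
improvement.

The problem was posed in~\cite{rsv} as part of a study of depth-three,
or $\Sigma\Pi\Sigma$, circuits for the polynomial
$S_n^2=\sum_{v<v'}X_vX_{v'}$. A cover by $r$ bicliques is an identity
\begin{equation}\label{eq:circuit}
S_n^2=\sum_{i=1}^r\Bigl(\sum_{v=1}^n x_{vi}X_v\Bigr)
\Bigl(\sum_{v=1}^n y_{vi}X_v\Bigr)
\end{equation}
over $\GF(p)$ in which each $(x_{vi},y_{vi})$ is $(0,0)$, $(1,0)$ or
$(0,1)$. With unrestricted coefficients, such identities are governed by
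the classical theory of quadratic forms. The restriction is severe: for
$r$ near $n/2$ it leaves about $3^{n^2/2}$ choices with which to satisfy
about $n^2/2$ equations modulo $p$. We show that, for large $n$, the
restriction nevertheless amounts to just three of its consequences for
each gate, namely $\sum_v x_{vi}^2=\sum_v x_{vi}$,
$\sum_v y_{vi}^2=\sum_v y_{vi}$ and $\sum_v x_{vi}y_{vi}=0$.

\subsection*{Organisation of this paper}

Section~\ref{sec:results} states the bounds and describes the methods.
The construction is in Section~\ref{sec:upper}. The obstructions are in
Section~\ref{sec:lower}, which ends by showing that the two match. The
appendix contains the calculations for primes up to $17$.

\section{Our results}\label{sec:results}

From now on $p$ is an odd prime. Let $\cP_p$ be the set of $n$ with
\[
n\equiv2\bmod 2p\quad\text{if }p\equiv1\bmod4,\qquad\qquad
n\equiv2\bmod 4p\quad\text{if }p\equiv3\bmod4 .
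\]
Let $\cE_p$ be the set of $n$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $p\equiv n\equiv3\bmod4$, and $n\equiv1$ or $-7\bmod p$.
\item[(b)] $p=3$ and $n\equiv5,8,9\bmod12$; or $p=5$ and
$n\equiv5,7,9\bmod10$; or $p=7$ and $n\equiv9,17,25\bmod28$; or $p=11$
and $n\equiv29\bmod44$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every odd prime $p$ there is an $n_0(p)$ such that, for all
$n\ge n_0(p)$,
\[
b_p(n)=\begin{cases}
n/2&\text{if }n\in\cP_p,\\
\floor{n/2}+2&\text{if }n\in\cE_p,\\
\floor{n/2}+1&\text{otherwise.}
\end{cases}
\]
The right hand side is a lower bound on $b_p(n)$ for every $n\ge2$.
\end{theorem}

Some threshold is necessary, since the Graham-Pollak theorem gives
$b_p(n)=n-1$ for $n\le p+2$. The threshold that our proof provides is
very large.

\head{Bounds:}
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
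\hline
&\multicolumn{2}{c|}{Our Bounds}
&\multicolumn{2}{c|}{Previous Bounds \cite{rsv}}\\
&Upper, $n\ge n_0(p)$&Lower, $n\ge2$&Upper&Lower\\
\hline
$n\in\cP_p$&$\frac n2$&$\frac n2$&
$\frac n2+o(n)$ in general,&$\frac n2$\\
$n\in\cE_p$&$\floor{\frac n2}+2$&$\floor{\frac n2}+2$&
$\ceil{\frac n2}$ on an infinite set&$\floor{\frac n2}$\\
other $n$&$\floor{\frac n2}+1$&$\floor{\frac n2}+1$&
of density zero&$\floor{\frac n2}$\\
\hline
\end{tabular}
\end{center}

\head{Proof Methods.}
Call $s=2r-n$ the {\em excess} of the identity (\ref{eq:circuit}). From a
cover we extract a configuration of vectors in a space of dimension
$s+1$, which we call a {\em certificate}. The lower bounds come from
deciding when certificates exist. For $s=1$ this is a question about
points on an elliptic curve. Related arguments for $p=2$ and $s=0$ are
the conditions on colour classes in~\cite{b2} and the quadratic form
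obstruction in~\cite{hyc}.

For the upper bounds we prove the converse: a certificate yields covers
for all large $n$ in its residue class. We first turn it into a circuit,
and then replace coefficients by square matrices. One round of
replacement makes the number of occurrences of each forbidden
coefficient highly divisible. The forbidden coefficients can then be
grouped into {\em tiles}, which another round removes.

Several ingredients are borrowed. Lemma~\ref{lem:pair} starts from the
pairs construction and the projective plane matrices of~\cite{rsv},
written in the circulant form known for weighing matrices~\cite{ww}.
Lemma~\ref{lem:glue} adapts the use of parallel classes of affine
designs by Wallis~\cite{wallis} and Fon-Der-Flaass~\cite{fdf}. The
anticommuting matrices in Lemma~\ref{lem:tile} are standard for
orthogonal designs~\cite{gs}. The proof of Theorem~\ref{thm:lift} uses
functions that are constant on the lines of a spread, as in
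Dillon~\cite{dillon}, and distributes tiles by linear algebra in the
spirit of Wilson~\cite{wilson}.

\section{Upper bounds}\label{sec:upper}

\subsection{Preliminaries}\label{sec:prelim}

Let $\F=\GF(p)$. Matrices are over $\F$ unless stated otherwise, $I$ is
the identity matrix, and $J$ is the all-ones matrix. A {\em space} is a
finite-dimensional vector space over $\F$ with a non-degenerate symmetric
bilinear form. Its discriminant is taken modulo non-zero squares. We use
the following facts \cite[Chapter IV]{serre}. Spaces of equal dimension
and discriminant are isometric. An injective linear map between
subspaces of isometric spaces that preserves the form extends to an
isometry (Witt's theorem). A two-dimensional space represents every
non-zero element of $\F$. It contains a non-zero isotropic vector if and
only if its discriminant is $-1$; it is then {\em hyperbolic}, and
otherwise {\em anisotropic}. Every three-dimensional space contains a
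hyperbolic plane.

\head{Arrays.}
In $\F^2$ put $L=(1,0)$, $R=(0,1)$, $\Delta=\{0,L,R\}$ and
$\ip{(x,y)}{(x',y')}=xy'+yx'$. Extend this form to $(\F^2)^r$ by
summation. An {\em array} is a matrix $X$ with entries
$X_{vi}=(x_{vi},y_{vi})\in\F^2$. Its rows are written $X_v$, and $G(X)$
is the matrix $(\ip{X_v}{X_{v'}})_{v,v'}$. An entry is {\em proper} if it
lies in $\Delta$, and an array is proper if all its entries are.

An $n\times r$ array satisfies (\ref{eq:circuit}) exactly when
$G(X)=J-I$. We then call it a {\em circuit}. Thus covers are the proper
circuits; allowing empty colour classes does not change $b_p(n)$. An
array is {\em balanced} if
\[
\sum_v\bigl(x_{vi}^2-x_{vi},\ x_{vi}y_{vi},\ y_{vi}^2-y_{vi}\bigr)=0
\ \text{ for all } i,\qquad
\sum_i x_{vi}y_{vi}=0\ \text{ for all } v.
\]
Proper entries contribute nothing to these sums, and every circuit
satisfies the second condition.

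A {\em frame} is a $2k\times k$ array $Z$ with $G(Z)=-I$. Equivalently,
$w\mapsto Zw=(\ip{Z_v}{w})_v$ is an isometry from $(\F^2)^k$, with the
form $-\ip{\cdot}{\cdot}$, to the standard space $\F^{2k}$. Let $k$ be
even. Then these spaces are isometric, so any pairwise orthogonal vectors
from $\cS=\{w:\ip ww=-1\}$ can be prescribed as rows of a frame. In
particular, any one entry can be prescribed. Permuting rows, or negating
a row or a column, takes frames to frames. Viewing a frame as an
invertible $2k\times2k$ matrix and inverting $G(Z)=-I$, we see that each
of its columns satisfies
\begin{equation}\label{eq:framecol}
\sum_v(x_{vi}^2,\ x_{vi}y_{vi},\ y_{vi}^2)=(0,-1,0).
\end{equation}

\head{Certificates.}
Let $V=(\F^2)^r\oplus\F$, with the form $[(w,t),(w',t')]=tt'-\ip w{w'}$.
Its discriminant is $(-1)^r$. Write $x_i,y_i,t$ for its coordinate
functionals. For a non-degenerate subspace $U$ and functionals
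$\phi,\psi$, let $(\phi,\psi)_U$ be the inner product of the vectors of
$U$ that represent $\phi|_U$ and $\psi|_U$. This is additive over
orthogonal direct sums. We have $(t,t)_V=1$ and $(x_i,y_i)_V=-1$, and all
other pairs of coordinates give $0$.

An $n\times r$ array $X$ is a circuit if and only if the vectors
$(X_v,1)$ are orthonormal in $V$. In that case let $W$ be their
orthogonal complement, and let $\xi_i,\eta_i,u\in W$ represent
$x_i,y_i,t$ on $W$. Additivity gives
\begin{equation}\label{eq:dict}
\begin{gathered}
{}[u,u]=1-n,\qquad [\xi_i,\eta_i]=-1-\sum_v x_{vi}y_{vi},\\
[\xi_i,u]=-\sum_v x_{vi},\quad [\xi_i,\xi_i]=-\sum_v x_{vi}^2,\quad
[\eta_i,u]=-\sum_v y_{vi},\quad [\eta_i,\eta_i]=-\sum_v y_{vi}^2 .
\end{gathered}
\end{equation}
This motivates the following definition.

\begin{definition}
Let $s=2r-n\ge0$. A {\em certificate of excess $s$ for $n$} consists of
a space $W$ of dimension $s+1$ and discriminant $(-1)^r$, a vector
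$u\in W$, and a list of pairs $(\xi_i,\eta_i)\in W^2$ whose length is
$r\bmod p$, such that
\begin{enumerate}
\item[\rm(C1)] $[u,u]=1-n$;
\item[\rm(C2)] $[\xi_i,\xi_i-u]=[\eta_i,\eta_i-u]=0$ and
$[\xi_i,\eta_i]=-1$ for all $i$;
\item[\rm(C3)] $2\sum_i[w,\xi_i][w,\eta_i]=[w,u]^2-[w,w]$ for all
$w\in W$;
\item[\rm(C4)] the vectors $\xi_i,\eta_i$ span $W$.
\end{enumerate}
\end{definition}
For fixed $s$, this notion depends only on $n\bmod4p$.

\subsection{Lifts}

\begin{definition}
Let $A$ be a $2k\times k$ array and let $t\equiv1\bmod2p$. A {\em lift}
of $A$ of order $t$ is an array $A\otimes J_t+B$, where all rows and
columns of each $t\times t$ block $B_{vi}$ sum to zero, and
$G(B)=I_{2k}\otimes(J_t-I_t)$.
\end{definition}

Suppose that $A$ is a subarray of $X$. To {\em substitute} the lift for
$A$, we repeat $t$ times each row and each column of $X$ that meets $A$,
and then add $B$ to the resulting copy of $A\otimes J_t$.

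\begin{lemma}\label{lem:subst}
Substituting a lift into a circuit gives a circuit of the same excess,
with $2k(t-1)\equiv0\bmod4p$ more rows.
\end{lemma}
\begin{proof}
Repeating columns does not change inner products, since
$t\equiv1\bmod p$. After the rows are repeated, two copies of the same
row have inner product $0$, and all other pairs have inner product $1$.
Adding $B$ creates no cross terms, because its blocks have zero row sums.
So it adds $G(B)$ to the Gram matrix, which becomes $J-I$.
\end{proof}

\begin{lemma}\label{lem:pair}
The $2\times1$ array $\LR$ has a proper lift of every sufficiently large
order $t\equiv1\bmod2p$.
\end{lemma}
\begin{proof}
By the calculation in the last proof, such a lift is the same thing as a
$2t\times t$ cover whose upper block has all row and column sums $L$, and
whose lower block has all row and column sums $R$.

Let $q\equiv-1\bmod p$ be an odd prime and let $t=q^2+q+1$. Let $\chi$ be
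the quadratic character of $\GF(q^3)$, with $\chi(0)=0$, and let $\Tr$ be
the trace to $\GF(q)$. Define an integer matrix, indexed by
$\GF(q^3)^*/\GF(q)^*$, by
$M_{\alpha\beta}=\chi(\alpha\beta\,\Tr(\alpha\beta))$. Its zeros form a
projective plane, so the matrix $|M|$ of absolute values has row and
column sums $q^2$, and $|M||M|^T=qI+(q^2-q)J$. For distinct indices
$\alpha,\alpha'$, the pair $(\Tr(\alpha\beta),\Tr(\alpha'\beta))$ is
equidistributed over $\GF(q)^2$ as $\beta$ ranges over $\GF(q^3)$. Since
$\chi$ is non-trivial on $\GF(q)^*$, we get $MM^T=q^2I$. Each entry
depends only on $\alpha\beta$, so all rows and columns have the same sum,
which must be $\pm q$. Negating $M$ if necessary, we take it to be $-q$.

Put $M_\pm=(|M|\pm M)/2$. Let the upper block have coordinates
$(M_+,M_-)$, and the lower block $(M_-,M_+)$. The array is proper and has
the required sums. It is a cover, since modulo $p$
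\[
M_+M_-^T+M_-M_+^T=J-I,\qquad M_+M_+^T+M_-M_-^T=J .
\]

Any column of a proper lift of order $t$ has an $L$ in the upper block
and an $R$ in the lower block. Substituting a proper lift of order $t'$
for these two entries preserves all the sums, and so gives a proper lift
of order $t+t'-1$. Hence the attainable values of $t-1$ are closed under
addition. It remains to see that their greatest common divisor is $2p$.
Given $q$, Dirichlet's theorem provides a prime $q'$ that is
$p-1\bmod p^2$, and is $1$ modulo $4$ and modulo every odd prime factor
of $q^2+q$ other than $p$. Then $\gcd(q^2+q,q'^2+q')=2p$.
\end{proof}

Every cover with at least two rows contains the subarray $\LR$. So the
two lemmas give the following.

\begin{corollary}\label{cor:period}
If $n\ge2$ and $K_n$ has a cover of excess $s$, then so does $K_{n'}$ for
all sufficiently large $n'\equiv n\bmod4p$.
\end{corollary}

\subsection{Tiles}

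Fix a prime $N\equiv1\bmod2p$ such that $\LR$ has a proper lift of order
$N$.

\begin{definition}
A {\em tile} of {\em width} $k_0$ is a $2k_0\times k_0$ array $A$
together with a proper lift $A\otimes J_N+B$. Its {\em support} is the
set of positions $(v,i)$ with $B_{vi}\ne0$. A {\em placement} of the tile
in an array $Y$ maps its rows and columns injectively to rows and columns
of $Y$, so that $A$ agrees with $Y$ on the support.
\end{definition}

Thus $\LR$ gives a tile of width one, supported on both positions. We
call it the {\em pair tile}.

\begin{lemma}\label{lem:glue}
Let $\Lambda=(N^D-1)/(N-1)$, where $D\ge2$. Suppose that tiles are placed
in a $2k\times k$ array $Y$ so that the supports are disjoint and contain
all improper entries, and every row and every column of $Y$ is used by
exactly $\Lambda$ placements. Then $Y$ has a proper lift.
\end{lemma}
\begin{proof}
Choose $\Lambda$ pairwise non-proportional non-zero linear functionals
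$\lambda$ on $\GF(N)^D$. Let $\Phi_\lambda$ be the $N^D\times N$ matrix
with ones at the positions $(\alpha,\lambda(\alpha))$ and zeros elsewhere.
Since $N\equiv1\bmod p$,
\[
\Phi_\lambda^T\Phi_\lambda=I,\qquad
\Phi_\lambda^T\Phi_{\lambda'}=J\quad(\lambda\ne\lambda'),\qquad
\sum_\lambda\Phi_\lambda(J-I)\Phi_\lambda^T=J-I .
\]
The last identity holds because two distinct points are separated by
exactly $N^{D-1}$ of the functionals.

For each row $v$ of $Y$, assign the $\Lambda$ matrices bijectively to the
placements $\tau$ that use $v$, and call them $\Phi_{v\tau}$. Define
$\Phi_{i\tau}$ for each column $i$ in the same way. Put
\[
B_{vi}=\sum_\tau\Phi_{v\tau}B^\tau_{vi}\Phi_{i\tau}^T,
\]
where $\tau$ runs over the placements using both $v$ and $i$, and
$B^\tau_{vi}$ is the corresponding block of the tile. At most one term is
non-zero. So every entry of $Y\otimes J+B$ is either an entry of the lift
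of a tile, or an entry of $Y$ outside the supports. In both cases it is
proper. The blocks $B_{vi}$ have zero row and column sums. In $G(B)$,
terms from different placements vanish, since $B^\tau_{vi}J=0$. The
remaining terms vanish in block $(v,v')$ for $v\ne v'$, and in block
$(v,v)$ they give $\sum_\tau\Phi_{v\tau}(J-I)\Phi_{v\tau}^T=J-I$.
\end{proof}

We next build tiles whose supports consist almost entirely of one given
improper value. For $z=(x,y)$ write $\bar z=(y,x)$.

\begin{lemma}\label{lem:tile}
Let $\mu>2$ with $\mu\equiv2\bmod p$, and let $j=(3p-1)/2$. There is a
constant $c_0=c_0(p,\mu)$ with the following property. Let $h$ be a
positive multiple of $p$, let $\kappa=2^{j+1}h^2$, and let
$z\notin\Delta$. Then there is a tile of width at most $c_0h$ whose
support consists of $(\mu-1)\kappa$ entries $z$, another $\kappa$ entries
$\bar z$, and at most $c_0h$ proper entries.
\end{lemma}
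\begin{proof}
For $1\le a\le j$ let
\[
\Gamma_a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(a-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_{2^{j-a}},
\qquad\text{and let}\qquad
\Theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The $\Gamma_a$ are symmetric, pairwise anticommuting signed permutation
matrices with disjoint supports. Let $E$ be the $\mu\times\mu$ matrix
whose only non-zero entry is $E_{11}=1$. Define
\[
H_1=\sum_{a=1}^{p-1}\Gamma_a\otimes\Theta\otimes I_h\otimes I_\mu,\quad
H_2=\sum_{a=p}^{j}\Gamma_a\otimes\Theta\otimes I_h\otimes I_\mu,\quad
H_3=I_{2^j}\otimes I_2\otimes J_h\otimes E .
\]
These matrices have disjoint supports, and
\[
H_1H_1^T=-I,\quad H_2H_2^T=\tfrac12I,\quad H_3H_3^T=0,\quad
H_aH_b^T+H_bH_a^T=0\quad(a\ne b).
\]
Write $z=(x,y)$ with $0\le x,y<p$. Let $S_1,S_2$ be the $0/1$ matrices
indexed by $\Z/N$ that have a one at $(\alpha,\beta)$ when $\alpha+\beta$
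lies in $[0,x)$ and in $[x,x+y)$ respectively. They are symmetric, have
disjoint supports, and have row sums $x$ and $y$. Put
\[
F_1=(H_1+H_2)\otimes I_N+H_3\otimes S_1,\qquad
F_2=-H_2\otimes I_N+H_3\otimes S_2 .
\]
The relations above give $(F_1+F_2)(F_1+F_2)^T=-I$ and
$(F_1-F_2)(F_1-F_2)^T=I$. Hence $F_1F_2^T+F_2F_1^T=-I$ and
$F_1F_1^T+F_2F_2^T=0$. So the array with upper half $(F_1,F_2)$ and lower
half $(F_2,F_1)$ is a frame. Multiply its upper half on the left by
$I\otimes(J_\mu-I_\mu)\otimes I_N$. This matrix is orthogonal because
$\mu\equiv2\bmod p$, so the result is again a frame, say $Z$.

Among the $N\times N$ blocks of $Z$ there are $(\mu-1)\kappa$ blocks
$(S_1,S_2)$ and $\kappa$ blocks $(S_2,S_1)$. There are $O_{p,\mu}(h)$
blocks $wI_N$ with $w\in\{\pm L,\pm R,\pm(L-R)\}$, and the rest are zero.
Let $Z_0$ be the array of row sums of the blocks, and put
$B=Z-Z_0\otimes J_N=(I\otimes(I_N-J_N))Z$. The blocks of $B$ have zero
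row and column sums. As $I_N-J_N$ is idempotent,
$G(B)=I\otimes(J_N-I_N)$.

Write each $w$ above as $w_1-w_0$ with $w_0,w_1\in\Delta$, and obtain $A$
from $Z_0$ by replacing the entry $w$ of that block by $w_1$. In
$A\otimes J_N+B$ the block becomes $w_0J_N+wI_N$, which is proper. The
other blocks are those of $Z$, and are proper too.
\end{proof}

\subsection{Frames with prescribed entry counts}

To use these tiles, we must control the number of occurrences of each
improper value modulo a power $P$ of $p$. The next two lemmas show that
being balanced is all that this requires. We identify $\F$ with the
subgroup of order $p$ in $\Z/P$.

\begin{lemma}\label{lem:dual}
Let $k\ge8p$ be even. Let $\phi_{vi}:\F^2\to\Z/P$, for $v\le2k$ and
$i\le k$, be functions vanishing at $0$ such that
$\sum_{v,i}\phi_{vi}(Z_{vi})$ is the same for all $2k\times k$ frames
$Z$. Then each $\phi_{vi}$ is a quadratic form with values in $\F$.
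Moreover, for all $v,v'$ there is an $\alpha\in\F$ such that
$\phi_{vi}(x,y)-\phi_{v'i}(x,y)=\alpha xy$ for every $i$.
\end{lemma}
\begin{proof}
We begin with an observation about the sphere $\cS$.

\head{Claim}
{\it If $\psi_i(0)=0$ for all $i$, and $\sum_i\psi_i(w_i)$ is constant on
$\cS$, then $\psi_i(x,y)$ depends only on the product $xy$, and not on
$i$.}

Indeed, let $z,z'$ have the same product, and let $i,i'$ be indices,
possibly equal. Put $z$ in position $i$, and complete it to a vector of
$\cS$ by one entry in a position other than $i,i'$. The same entry
completes $z'$ in position $i'$. So $\psi_i(z)=\psi_{i'}(z')$, which
proves the claim.

\smallskip
Fix $(v,i)$ and $z_1,z_2,z_3\in\F^2$, and put $z_4=L$, $z_5=R$. For
$1\le a\le5$ we define $u_a,u'_a\in\F^{2k}$ and $w_a,w'_a\in(\F^2)^k$.
Entries not mentioned are zero.
\begin{itemize}
\item Each $u_a$ is $1$ at $v$. For each $a<b$, in a new position, $u_a$
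is $1$ and $u_b$ is $-1$. Each $u_a$ is $1$ in $2p-5$ further positions
of its own. Each $u'_a$ is $1$ in $p$ positions of its own.
\item Each $w_a$ is $z_a=(x_a,y_a)$ at $i$. For each $a<b$, in a new
position, $w_a$ is $L$ and $w_b$ is $-\ip{z_a}{z_b}R$. Each $w_a$ is
$(1,-x_ay_a)$ in one further position of its own. Each $w'_a$ is $L$ in
one position of its own.
\end{itemize}
This takes $15p-14\le2k$ and $21\le k$ positions respectively. Each family
of ten vectors is linearly independent, and all inner products within it
are zero. By Witt's theorem there is a frame $Z$ with $Zw_a=u'_a$ and
$Zw'_a=u_a$. Let $M_a$ be the array $u_aw_a^T-u'_aw_a'^{\,T}$. Then
$Z+\sum_a\lambda_aM_a$ is a frame for all $\lambda_a\in\F$: in its Gram
matrix the quadratic terms vanish, and the coefficient of $\lambda_a$ is
the skew matrix $u'_au_a^T-u_au_a'^{\,T}$ plus its transpose.

Choose $\lambda_4,\lambda_5$ so that $Z+\lambda_4M_4+\lambda_5M_5$
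vanishes at $(v,i)$, and take the alternating sum of the hypothesis over
$\lambda_1,\lambda_2,\lambda_3\in\{0,1\}$. At each position other than
$(v,i)$, one of $M_1,M_2,M_3$ vanishes, so the terms cancel. For
$\phi=\phi_{vi}$ we are left with
\[
\phi(z_1+z_2+z_3)-\sum_{a<b\le3}\phi(z_a+z_b)+\sum_{a\le3}\phi(z_a)=0 .
\]
Thus $\beta(z,z')=\phi(z+z')-\phi(z)-\phi(z')$ is additive in each
argument. In particular its values lie in $\F$.

Any $w\in\cS$ is row $v$ of a frame, and this row can be negated. So the
claim applies to the odd functions $\phi_{vi}(z)-\phi_{vi}(-z)$, and
shows that they are also even. Hence they vanish. It follows that
$2\phi(z)=-\beta(z,-z)=\beta(z,z)$, so $\phi$ is a quadratic form.

Finally, put $\psi_i=\phi_{vi}-\phi_{v'i}$. Exchanging rows $v$ and $v'$
shows that $\sum_i\psi_i(w_i)$ takes equal values on orthogonal vectors
of $\cS$. Any two vectors of $\cS$ are orthogonal to a third, since their
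orthogonal complement contains a non-degenerate plane. So the sum is
constant on $\cS$. By the claim, the quadratic forms $\psi_i$ are equal
and vanish at $L$ and $R$.
\end{proof}

The {\em diagonal} of a $2k\times k$ array consists of the positions
$(2i-1,i)$ and $(2i,i)$. Let $\cO$ be the set of $2k\times k$ frames that
vanish on the diagonal.

\begin{lemma}\label{lem:counts}
Let $k\ge16p$ be divisible by $4$. At each off-diagonal position, every
element of $\F^2$ occurs in some member of $\cO$. If $A$ is a balanced
$2k\times k$ array with proper diagonal, then there is a function
$\nu:\cO\to\Z/P$ with $\sum_Z\nu(Z)=0$ such that, for every off-diagonal
$(v,i)$,
\[
\sum_Z\nu(Z)Z_{vi}=\tfrac12A_{vi},\qquad\qquad
\sum_{Z:\ \frac12A_{vi}-Z_{vi}=z}\nu(Z)=0\quad\text{for all }
z\notin\Delta .
\]
\end{lemma}
\begin{proof}
For a set $S$ of $k/2$ column indices, consider the rectangle formed by
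the rows $2i-1,2i$ with $i\in S$ and the columns outside $S$. Any frame
on this rectangle, together with a fixed frame on the rectangle of the
complement of $S$, gives a member of $\cO$. This proves the first
statement.

Let $\delta_z$ denote the unit mass at $z\in\F^2$. For $A_{vi}=(x,y)$,
choose integers $a\equiv-x/2$ and $b\equiv-y/2\bmod p$, and put
\[
\tau_{vi}=a\bigl(\delta_{A_{vi}/2-L}-\delta_{A_{vi}/2}\bigr)
+b\bigl(\delta_{A_{vi}/2-R}-\delta_{A_{vi}/2}\bigr).
\]
This has total mass $0$ and first moment $A_{vi}/2$. It therefore
suffices to find $\nu$ with $\sum\nu(Z)=0$ and
$\sum\nu(Z)\delta_{Z_{vi}}=\tau_{vi}$ modulo $P$, for all off-diagonal
$(v,i)$. By duality for finite $\Z/P$-modules, this system is solvable
provided that
\begin{equation}\label{eq:dual}
\sum_{v,i}\sum_z\tau_{vi}(z)\phi_{vi}(z)=0
\end{equation}
for every family of functions $\phi_{vi}:\F^2\to\Z/P$, indexed by the
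off-diagonal positions, for which $\sum\phi_{vi}(Z_{vi})$ is constant on
$\cO$. We may assume that $\phi_{vi}(0)=0$.

Lemma~\ref{lem:dual} applies to each of our rectangles, and any two rows
and two columns that meet off the diagonal lie in such a rectangle. So
the $\phi_{vi}$ are quadratic forms, and
$\phi_{vi}-\phi_{v'i}=\alpha(v,v')xy$ whenever both are defined. Any
three rows have a common off-diagonal column, so
$\alpha(v,v')=\alpha_v-\alpha_{v'}$ with $\alpha_v=\alpha(v,1)$. Thus
$\phi_{vi}=\alpha_vxy+\beta_i(x,y)$ for quadratic forms $\beta_i$. For a
quadratic form $\phi=\gamma_1x^2+\gamma_2xy+\gamma_3y^2$ and
$A_{vi}=(x,y)$, direct expansion gives
\[
\sum_z\tau_{vi}(z)\phi(z)
=\tfrac12\bigl(\gamma_1(x^2-x)+\gamma_2xy+\gamma_3(y^2-y)\bigr).
\]
Since $A$ is balanced and its diagonal is proper, the terms with
$\alpha_v$ cancel along each row, and those with $\beta_i$ cancel along
each column. This proves (\ref{eq:dual}).
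\end{proof}

\subsection{From balanced circuits to covers}

\begin{theorem}\label{thm:lift}
Let $X$ be a balanced circuit with $n$ rows. Suppose that its improper
entries lie in a $2k\times k$ subarray $A$, where $k$ is a positive
multiple of $4$. Then for some $n'\ge n$ with $n'\equiv n\bmod4p$, there
is a cover of $K_{n'}$ with the same excess as $X$.
\end{theorem}
\begin{proof}
We substitute three lifts in succession. By Lemma~\ref{lem:subst} it is
enough that the last of them is proper.

Let $q\equiv-1\bmod p$ be an odd prime, $Q=q^2$ and $\K=\GF(Q)$. By a
{\em line} we mean one of the $q+1$ one-dimensional $\GF(q)$-subspaces
$\ell$ of $\K$. Define $\pi_\ell:\K\to\F$ by
$\pi_\ell=q^{-1}{\bf 1}_\ell-q^{-2}$. It equals $-2$ on $\ell$ and $-1$
elsewhere. The symmetric matrices $\Pi_\ell=(\pi_\ell(g-g'))_{g,g'\in\K}$
satisfy
\begin{equation}\label{eq:pi}
\Pi_\ell^2=\Pi_\ell,\qquad\Pi_\ell\Pi_{\ell'}=0\quad(\ell\ne\ell'),\qquad
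\Pi_\ell J=0,\qquad\sum_\ell\Pi_\ell=I-J .
\end{equation}
Steps 1 and 2 make separate choices of $q$.

\head{Step 1: Making the diagonal proper.}
For any frames $Z^\ell$, the array
$A\otimes J+\sum_\ell Z^\ell\otimes\Pi_\ell$ is a lift of $A$, by
(\ref{eq:pi}). It is again balanced. Indeed, the sum of the entries in a
column is unchanged. By (\ref{eq:framecol}) and (\ref{eq:pi}), the sum of
$(x^2,xy,y^2)$ in a column changes by $(0,-1,0)\sum_\ell\pi_\ell(0)=0$.
The row condition holds because the lift is part of a circuit whose other
entries are proper.

For each $g\in\K$, the entries with inner indices $(g,g)$ form the array
$A-2\sum_\ell Z^\ell$. If $q$ is large, this can be any array we like. To
see this, negate row $v$, column $i$, or both, in a frame $Z$, obtaining
$Z',Z'',Z'''$. Then $Z-Z'-Z''+Z'''$ is a sum of four frames which vanishes
except for the arbitrary entry $4Z_{vi}$. Do this for every position, and
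pad with pairs $Z,-Z$ to reach $q+1$ terms.

Substitute such a lift and reorder its rows and columns. We may thus
assume that $k\ge16p$, and that $A_{2i-1,i}=L$ and $A_{2i,i}=R$ for all
$i$.

\head{Step 2: Choosing the parameters.}
We make the following choices in order. Let $\epsilon=1/(2|\cO|)$. Take
$\mu\equiv2\bmod p$ with $\mu-1\ge1/\epsilon$. In Lemma~\ref{lem:tile},
take $h$ so large that
\[
\theta=c_0h/\kappa\le\epsilon/(2N+4).
\]
Write $\kappa\mu(\mu-2)=PP'$, with $P$ a power of $p$ and $p\nmid P'$. Let
$\nu$ be given by Lemma~\ref{lem:counts}. Let $q$ be a sufficiently large
prime with $q\equiv-1\bmod P$ and $q\equiv1\bmod P'$. Finally, take
$d>c_0h$ so large that $\LR$ has a proper lift of order $T=Q^d$.

As $q+1\equiv0\equiv\sum\nu(Z)\bmod P$, we can choose frames
$Z^\ell\in\cO$ so that each $Z\in\cO$ is chosen $\nu(Z)\bmod P$ times, and
at least $(q+1)/|\cO|-2P$ times. For off-diagonal $(v,i)$ define
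\[
f_{vi}(g)=A_{vi}+\sum_\ell\pi_\ell(g)Z^\ell_{vi}\qquad(g\in\K).
\]
Since $\sum_\ell Z^\ell_{vi}=A_{vi}/2$, we have $f_{vi}(0)=0$, and
$f_{vi}=A_{vi}/2-Z^\ell_{vi}$ on the $q-1$ non-zero points of $\ell$.
Lemma~\ref{lem:counts} now gives two properties.
\begin{enumerate}
\item[(i)] $f_{vi}$ takes every value in $\F^2$ at least $\epsilon Q$
times.
\item[(ii)] The number of times it takes any given improper value is
divisible by $\kappa\mu(\mu-2)$.
\end{enumerate}

\head{Step 3: The second lift.}
We define an array $Y$ with blocks $Y_{vi}$ indexed by $\K^d\times\K$. The
position in row $(\alpha,g)$ and column $(\beta,g')$ of a block has
{\em label} $g-g'+\alpha\cdot\beta$. In an off-diagonal block, the entry
is the value of $f_{vi}$ at the label. In the two diagonal blocks of
column $i$ we put a proper lift of $\LR$ of order $T$, indexed by
$\alpha,\beta$ and tensored with $J_Q$. Thus
\[
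Y=A\otimes J+\sum_\ell Z^\ell\otimes\Omega_\ell+B'\otimes J_Q,
\]
where $\Omega_\ell$ has entries $\pi_\ell(g-g'+\alpha\cdot\beta)$, and
$B'$ is supported on the diagonal blocks and satisfies
$G(B')=I\otimes(J_T-I_T)$. The blocks of the last two terms have zero row
and column sums. By (\ref{eq:pi}), $\Omega_\ell\Omega_{\ell'}^T=0$ for
$\ell\ne\ell'$. The entry of $\Omega_\ell\Omega_\ell^T$ at
$((\alpha,g),(\alpha',g'))$ is
$\sum_\beta\pi_\ell(g-g'+(\alpha-\alpha')\cdot\beta)$, so
$\Omega_\ell\Omega_\ell^T=I_T\otimes\Pi_\ell$. Cross terms with
$B'\otimes J_Q$ vanish. Hence
\[
G(Y-A\otimes J)=I\otimes\bigl(I_T\otimes(J_Q-I_Q)+(J_T-I_T)\otimes
J_Q\bigr)=I\otimes(J-I),
\]
and $Y$ is a lift of $A$. We shall show that Lemma~\ref{lem:glue} applies
to $Y$.

\head{Step 4: Allotting labels to tiles.}
Fix an off-diagonal block, and let $n_z=|f_{vi}^{-1}(z)|$. For each
improper $z\ne\bar z$, take
\[
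\frac{(\mu-1)n_z-n_{\bar z}}{\kappa\mu(\mu-2)}
\]
copies of the tile for $z$ from Lemma~\ref{lem:tile}. For each improper
$z=\bar z$, take $n_z/(\kappa\mu)$ copies. These numbers are non-negative
integers by (i) and (ii). Together, the supports contain each improper
$z$ exactly $n_z$ times. There are at most $Q/\kappa$ tiles. So their
total width, and the number of proper entries in their supports, are both
at most $\theta Q$.

Let $\Lambda$ be the least number $(N^D-1)/(N-1)$, $D\ge2$, that is at
least $2(k-1)T\ceil{\theta Q}$. Write
\[
\Lambda=2(k-1)T\rho+\Lambda',\qquad0\le\Lambda'<2(k-1)T .
\]
Then $\theta Q\le\rho\le(N+1)\ceil{\theta Q}$. In each off-diagonal block,
add pair tiles to bring the total width to exactly $\rho$. Any one proper
value now occurs in the supports at most
$\theta Q+\rho\le\epsilon Q/2+N+1\le\epsilon Q-2k$ times, as $q$ is large.
We can therefore allot distinct labels to all the support positions of the
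tiles of this block, so that $f_{vi}$ maps each label to the entry at its
position. All labels with improper values are used. At least $2k$ labels
of value $L$, and $2k$ of value $R$, are unused.

\head{Step 5: Placing the tiles.}
Consider a tile of width $k_0$ belonging to some block. Map its $b$th
column to $(e_b,0)$, where $e_b$ is the $b$th unit vector of $\K^d$. Map
its $a$th row to $(\alpha_a,0)$, where the $b$th coordinate of $\alpha_a$
is the label allotted to $(a,b)$ whenever $(a,b)$ is in the support. Since
$d>k_0$ and $Q\ge2k_0$, we can use the last coordinate to make the
$\alpha_a$ distinct. This places the tile inside its block, with the
allotted labels.

For $(\alpha_0,\beta_0,g_0)\in\K^d\times\K^d\times\K$, permute the rows
and the columns of the block by
\[
(\alpha,g)\mapsto(\alpha+\alpha_0,\ g-\alpha\cdot\beta_0+g_0),\qquad
(\beta,g')\mapsto(\beta+\beta_0,\ g'+\alpha_0\cdot(\beta+\beta_0)+g_0).
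\]
This preserves labels. Exactly one triple carries a given position to
another given position with the same label. Exactly $T$ triples carry a
given row to another given row, and the same holds for columns. Take the
images of our placement under all triples. Their supports partition the
positions that bear the labels of this tile. Each row of the block is used
$2k_0T$ times, and each column $k_0T$ times.

Do this for all tiles in all off-diagonal blocks. The supports are
disjoint and contain all improper entries of $Y$. A row of $Y$ meets $k-1$
off-diagonal blocks and a column meets $2k-2$. So every row and every
column is used exactly $2(k-1)T\rho$ times.

It remains to add $\Lambda'$ to these counts. The positions with a given
label in a block form a $T$-regular bipartite graph, which splits into $T$
perfect matchings. So, for each $i\bmod k$, the unused labels supply
$\Lambda'$ disjoint perfect matchings of entries $L$ in block
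$(2i-1,i+1)$, and as many of entries $R$ in block $(2i,i+1)$. One matching
from each of the two blocks gives a set of placements of the pair tile
that uses every row and column of these blocks once. Adding all these sets
brings every count to $\Lambda$. By Lemma~\ref{lem:glue}, $Y$ has a proper
lift.
\end{proof}

\subsection{From certificates to covers}

\begin{lemma}\label{lem:border}
If $n$ has a certificate of excess $s$, then there is a circuit of excess
$s$, with $n\bmod4p$ rows, that satisfies the hypotheses of
Theorem~\ref{thm:lift}.
\end{lemma}
\begin{proof}
Fix $f\ge s$ with $f\equiv r\bmod4$, and put $e=2f-s$. Adding $p$ copies
of a pair to the list preserves the certificate. So we may increase $r$ by
a large multiple of $4p$, keeping $n=2r-s$, and assume that the list has
length exactly $r$ and that each of its pairs occurs as often as we need.
Put $k=r-f$. Then $4\mid k$ and $n=2k+e$. By (C3), the map
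\[
w\mapsto\bigl(([w,\xi_i],[w,\eta_i])_{i\le r},\ [w,u]\bigr)
\]
identifies $W$ with a subspace of $V$, on which $\xi_i,\eta_i,u$ represent
the coordinates.

We first choose $e$ proper rows $X_1,\dots,X_e$. They will vanish in the
first $f$ columns, and in one further {\em spare} column for each distinct
pair in the list. For each $a<b$, use a new column in which $X_a$ is $L$,
$X_b$ is $R$ and the other rows vanish. Then give each $X_a$ non-zero
proper entries in a non-empty set of columns of its own, so that
\[
\sum_{i:\,X_{ai}=L}\eta_i+\sum_{i:\,X_{ai}=R}\xi_i=u .
\]
This is possible by (C4), as $\F$ is a prime field. The vectors $(X_a,1)$
are orthonormal and orthogonal to $W$. Let $U$ be the orthogonal
complement of these vectors and $W$. It has dimension $2k$ and
discriminant $1$.

The functionals $t,x_1,y_1,\dots,x_f,y_f$ are linearly independent on $U$.
Otherwise some non-zero vector $w+\sum\lambda_a(X_a,1)$, with $w\in W$,
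would vanish in all columns after the $f$th. The spare columns and (C4)
force $w=0$, and then the columns belonging to $X_a$ alone force
$\lambda_a=0$. By additivity, (C1) and (C2) give, for $i\le f$,
\[
(t,t)_U=2k,\quad(x_i,x_i)_U=(x_i,t)_U,\quad(y_i,y_i)_U=(y_i,t)_U,\quad
(x_i,y_i)_U=0 .
\]

We realise all the inner products of these $2f+1$ functionals by
indicator vectors of subsets of $\{1,\dots,2k\}$. Use the whole set for
$t$. For each two of the other functionals, apart from the pairs
$x_i,y_i$, put fewer than $p$ new points in just their two sets, so as to
get the right intersection size modulo $p$. Then give each of the $2f$
sets between $1$ and $p$ points of its own, so as to get the right size.
As $k$ is large, some points lie in none of these $2f$ sets. So the $2f+1$
indicator vectors are linearly independent.

By Witt's theorem, an isometry $U\to\F^{2k}$ carries the vectors
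representing our functionals to the indicator vectors. The preimage of
the standard basis is an orthonormal basis of $U$. Its vectors have the
form $(X_v,1)$, and $X_v$ is proper in the first $f$ columns. Together
with $X_1,\dots,X_e$, these rows form a circuit whose improper entries lie
in a $2k\times k$ subarray. It is balanced by (\ref{eq:dict}) and (C2).
\end{proof}

Lemma~\ref{lem:border}, Theorem~\ref{thm:lift} and
Corollary~\ref{cor:period} together prove our general upper bound.

\begin{theorem}\label{thm:upper}
If $n$ has a certificate of excess $s$, then $K_{n'}$ has a cover of
excess $s$ for all sufficiently large $n'\equiv n\bmod4p$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

\subsection{Preliminaries}

\begin{lemma}\label{lem:necessary}
Let $n\ge2$. If $K_n$ has a cover of excess $s$, then $s\ge0$ and $n$ has
a certificate of excess $s$.
\end{lemma}
\begin{proof}
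Take $W,u,\xi_i,\eta_i$ as in Section~\ref{sec:prelim}. The space $W$ has
dimension $2r+1-n=s+1$ and discriminant $(-1)^r$. A cover is balanced, so
(\ref{eq:dict}) gives (C1) and (C2). In particular $W\ne0$. Condition
(C3) is the definition of the form on $V$, restricted to $W$. A vector of
$W$ orthogonal to all $\xi_i,\eta_i$ has the form $(0,t)$, and $t=0$
because it is orthogonal to $(X_1,1)$. This gives (C4).
\end{proof}

Condition (C4) is nearly automatic. If $w\ne0$ is orthogonal to all
$\xi_i,\eta_i$, then polarising (C3) gives $w=[w,u]u$. So (C4) follows
from (C1) and (C3), unless $p\mid n$ and $u$ is orthogonal to all
$\xi_i,\eta_i$.

Put $m=n-1\in\F$. Given $W$ and $u$ with $[u,u]=-m$, call a pair
$(\xi,\eta)$ {\em admissible} if it satisfies (C2). Its {\em type} is
$(a,b)=(-[\xi,u],-[\eta,u])$. For a cover, these are the sizes modulo $p$
of the two colour classes. Putting $w=u$ in (C3), we see that the types
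in a certificate satisfy
\begin{equation}\label{eq:edges}
\sum_i a_ib_i=nm/2 .
\end{equation}

\begin{lemma}\label{lem:average}
Let $W$ have dimension $s+1$ and discriminant $(-1)^r$, and let
$[u,u]=-m\ne0$. Suppose that $s=1$, or that $s=2$ and $u^\perp$ is
anisotropic. If there are two admissible pairs with different products
$ab$, then $n$ has a certificate of excess $s$.
\end{lemma}
\begin{proof}
We use a group $\mathcal G$ of isometries fixing $u$. For $s=1$ it acts on
$u^\perp$ as $\{\pm1\}$. For $s=2$, identify $u^\perp$ with $\GF(p^2)$
under its norm form, and let $\mathcal G$ consist of the multiplications
by the $p+1$ elements of norm one. In both cases $p\nmid|\mathcal G|$.
Every invariant quadratic form is a combination of $[w,u]^2$ and
$[w_0,w_0]$, where $w_0$ is the component of $w$ in $u^\perp$. Indeed, the
element $-1$ excludes mixed terms. For $s=2$, a form on $u^\perp$ is a
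multiple of the norm plus $\Tr(\gamma w_0^2)$, and invariance forces
$\gamma=0$.

List the $|\mathcal G|$ images of the first pair $\omega_1$ times, and
those of the second pair $\omega_2$ times. As the products differ, we can
choose $\omega_1,\omega_2>0$ so that the length is $r\bmod p$ and
(\ref{eq:edges}) holds. The left side of (C3) minus the right side is an
invariant form vanishing at $u$, so it equals $\lambda[w_0,w_0]$ for some
$\lambda$. Taking traces relative to $[\cdot,\cdot]$ gives
$s\lambda=-2r-(1-n)+(s+1)=0$. Thus (C3) holds. One of the two products is
non-zero, so (C4) holds as well.
\end{proof}

\subsection{Excess zero}

\begin{lemma}\label{lem:zero}
An even number $n$ has a certificate of excess $0$ if and only if
$n\in\cP_p$.
\end{lemma}
\begin{proof}
In dimension one, (C2) says that $\xi_i=\eta_i=u$ and $[u,u]=-1$. So we
need $n\equiv2\bmod p$, and $-1$ must equal $(-1)^{n/2}$ up to a square.
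These conditions define $\cP_p$. When they hold, $r\equiv1\bmod p$, and
the single pair $(u,u)$ gives a certificate.
\end{proof}

\subsection{Excess one}

Let $\chi$ now be the quadratic character of $\F$, with $\chi(0)=0$. We
need two standard facts about a polynomial $f$ over $\F$ without repeated
roots. If $f$ is quadratic with leading coefficient $a$, then
$\sum_c\chi(f(c))=-\chi(a)$. If $f$ is a monic quartic, then
$|1+\sum_c\chi(f(c))|\le2\sqrt p$. The latter is Hasse's bound
\cite[Chapter V]{silverman} for the curve $y^2=f(c)$.

\begin{lemma}\label{lem:one}
An odd number $n$ has a certificate of excess $1$ if and only if
$n\notin\cE_p$.
\end{lemma}
\begin{proof}
Here $r=(n+1)/2$, and $W$ is a plane of discriminant $d=(-1)^r$. Put
$h=\chi(-d)$. If $p\equiv n\equiv3\bmod4$, then $h=-1$ and $W$ is
anisotropic. Otherwise $h=1$ and $W$ is hyperbolic.

First let $m=0$. If $h=-1$, then (C1) forces $u=0$, and (C2) has no
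solution. If $h=1$, take $u=0$ and a single pair of isotropic vectors with
$[\xi,\eta]=-1$. This is a certificate.

Now let $m\ne0$. Choose $u'\perp u$ with $[u',u']=-md$. The non-zero
solutions of $[\xi,\xi-u]=0$ are the vectors
$(u+\sigma u')/(1+d\sigma^2)$ with $1+d\sigma^2\ne0$. For two such
vectors, with parameters $\sigma,\tau$, put $c=1+d\sigma\tau$. They form
an admissible pair exactly when
\[
mc=(1+d\sigma^2)(1+d\tau^2)\ne0,
\]
and then $ab=m/c$. The product in this equation equals both
$c^2+d(\sigma-\tau)^2$ and $(c-2)^2+d(\sigma+\tau)^2$. So every value of
$c$ that occurs lies in the set $C$ of those $c\ne0$ for which
\[
f_1(c)=mc-c^2\qquad\text{and}\qquad f_2(c)=mc-(c-2)^2
\]
are both $d$ times a square, possibly zero. Conversely, for $c\in C$, solve
$d(\sigma-\tau)^2=f_1(c)$ and $d(\sigma+\tau)^2=f_2(c)$. Subtraction gives
$c=1+d\sigma\tau$, so $c$ occurs.

If $|C|\ge2$, Lemma~\ref{lem:average} gives a certificate. If $C$ is
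empty, there is none. If $C=\{c\}$, then (\ref{eq:edges}) requires
$rm/c=nm/2$, that is,
\begin{equation}\label{eq:single}
nc=n+1 .
\end{equation}
In particular there is no certificate when $C=\{1\}$. These rules decide
the cases $h=1$, $p\le17$ and $h=-1$, $p\le7$; see
Appendix~\ref{app:one}. So assume that $h=1$ and $p\ge19$, or that $h=-1$
and $p\ge11$.

Suppose that $m=-8$, so that $f_2=-(c+2)^2$. If $h=-1$, then
$C\subseteq\{-2\}$. Now (\ref{eq:single}) reads $14=-6$, which is false,
so there is no certificate. If $h=1$, then $C$ consists of the $(p-1)/2$
non-zero $c$ for which $c(c+8)$ is a square, and there is a certificate.

For all other $m$, the quadratics $f_1,f_2$ have no repeated roots. They
have a common root only if $m=1$, and then $f_1f_2=c(c-4)(c-1)^2$. In
either case $\sum_c\chi(f_1f_2)\ge-1-2\sqrt p$. Hence
\[
\sum_{c\in\F}\bigl(1+\chi(df_1(c))\bigr)\bigl(1+\chi(df_2(c))\bigr)
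\ge p-2h-1-2\sqrt p .
\]
The term $c=0$ equals $1+h$, each term with $c\in C$ is at most $4$, and
the other terms vanish. So $4|C|\ge p-2-3h-2\sqrt p>4$, and there is a
certificate.
\end{proof}

\subsection{Matching the bounds}

Excess two needs separate attention only in a few classes. The following
lemma is proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:two}
An even number $n$ has a certificate of excess $2$ if $n\equiv1\bmod p$;
if $p=3$ and $n\equiv6\bmod12$; if $p=5$ and $n\equiv8\bmod10$; and if
$p=7$ and $n\equiv16\bmod28$. It has none if $p=3$ and $n\equiv8\bmod12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The excess of a cover has the parity of $n$. So the lower bounds follow
from Lemmas~\ref{lem:necessary}, \ref{lem:zero}, \ref{lem:one}
and~\ref{lem:two}.

Now let $n$ be large. Theorem~\ref{thm:upper} gives the upper bound for
$n\in\cP_p$ and for odd $n\notin\cE_p$. For the other cases we also use
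\begin{equation}\label{eq:step}
b_p(n)\le b_p(n+1)\le b_p(n)+1,
\end{equation}
which follows by deleting a vertex and by adding a star.

Let $n\notin\cE_p$ be even. If $n-1$ or $n+1$ is outside $\cE_p$, then
$b_p(n)\le n/2+1$ by (\ref{eq:step}). Otherwise the neighbour that is
$1\bmod4$ falls under part (b) of the definition of $\cE_p$. The odd
members of $\cE_p$ for these primes are $5,7,9,11\bmod12$ for $p=3$;
$5,7,9\bmod10$ for $p=5$; $7,9,15,17,25\bmod28$ for $p=7$; and
$15,23,29\bmod44$ for $p=11$. This leaves $n\equiv6,10\bmod12$ for $p=3$,
$n\equiv6,8\bmod10$ for $p=5$, and $n\equiv8,16\bmod28$ for $p=7$. In
these cases $b_p(n)\le n/2+1$ by Lemma~\ref{lem:two} and
Theorem~\ref{thm:upper}.

Every odd $n\in\cE_p$ has an even neighbour outside $\cE_p$, so
(\ref{eq:step}) gives $b_p(n)\le\floor{n/2}+2$. Finally, for even
$n\in\cE_p$ we have $b_p(n)\le b_p(n+1)\le n/2+2$.
\end{proof}

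\section{Conclusion and open problems}

Theorem~\ref{thm:main} and the result of~\cite{hyc} together solve the
$1\bmod p$ cover problem for every prime $p$, apart from finitely many $n$
for each odd $p$. Those values remain open, and our construction is far
too wasteful to reach them. How large must $n$ be, in terms of $p$, before
$b_p(n)$ falls from $n-1$ to about $n/2$? In particular, can $n_0(p)$ be
taken polynomial in $p$? It would also be interesting to find the exact
answer for composite moduli, where our uses of Witt's theorem would need a
replacement.

\appendix
\section*{Appendix}

\section{Small primes}

\subsection{Excess one}\label{app:one}

We use the notation of Lemma~\ref{lem:one}. A non-zero $c$ lies in $C$
exactly when $\chi(c(c-m))$ and $\chi((c-2)^2-mc)$ both lie in $\{0,h\}$.
Where $|C|\ge2$, the table lists two elements of $C$. Otherwise it gives
the whole set, which is $\emptyset$ or $\{1\}$.

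\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
&\multicolumn{6}{c|}{$h=1$}&\multicolumn{2}{c|}{$h=-1$}\\
$m$&$p=3$&$p=5$&$p=7$&$p=11$&$p=13$&$p=17$&$p=3$&$p=7$\\
\hline
1&$\{1\}$&$\{1\}$&$\{1\}$&1, 4&1, 4&1, 2&$\{1\}$&1, 3\\
2&$\emptyset$&1, 2&$\emptyset$&8, 10&1, 2&1, 2&1, 2&1, 2\\
3&&$\emptyset$&$\emptyset$&1, 2&8, 11&1, 3&&1, 3\\
4&&$\emptyset$&1, 4&5, 6&1, 4&2, 8&&2, 5\\
5&&&2, 3&2, 7&1, 4&1, 5&&1, 4\\
6&&&1, 5&$\emptyset$&3, 8&3, 11&&$\emptyset$\\
7&&&&1, 7&2, 5&12, 15&&\\
8&&&&1, 8&2, 9&14, 16&&\\
9&&&&1, 9&7, 10&1, 9&&\\
10&&&&3, 6&1, 10&1, 10&&\\
11&&&&&1, 11&6, 9&&\\
12&&&&&3, 5&5, 7&&\\
13&&&&&&3, 7&&\\
14&&&&&&1, 14&&\\
15&&&&&&2, 5&&\\
16&&&&&&1, 16&&\\
\hline
\end{tabular}
\end{center}

For $h=-1$ the failures are exactly the cases $m=-8$, which belong to
part (a) of the definition of $\cE_p$. For $h=1$ they are exactly the odd
classes in part (b). Here we use that, for $p\equiv3\bmod4$, the condition
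$h=1$ means $n\equiv1\bmod4$.

\subsection{Excess two}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Here $r=n/2+1$, and $W$ has an orthogonal basis whose three vectors all
have norm $(-1)^r$.

Let $n\equiv1\bmod p$. Take $u=0$ and isotropic vectors $\xi,\eta$ with
$[\xi,\eta]=-1$. The form $2[w,\xi][w,\eta]$ has trace $-2$. So its images
under the $24$ isometries generated by sign changes and cyclic shifts of
the basis sum to $-16[w,w]$. List the $24$ images of the pair $\omega$
times, where $16\omega\equiv1\bmod p$. Then (C3) holds, and the length is
$24\omega\equiv3/2\equiv r\bmod p$. This is a certificate.

Let $p=3$ and $n\equiv6\bmod12$. Then $W$ is the standard space $\F^3$.
Take $u=(1,0,0)$, so that $u^\perp$ is anisotropic, and $\xi=(2,1,0)$. The
pairs $(\xi,\xi)$ and $(\xi,u)$ are admissible, of types $(1,1)$ and
$(1,2)$. Lemma~\ref{lem:average} applies.

For the other cases, note that $(\xi,\eta)$ is admissible of type $(a,b)$
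exactly when the Gram matrix of $u,\xi,\eta$ is
\[
-\begin{pmatrix}m&a&b\\a&a&1\\b&1&b\end{pmatrix},
\qquad\text{whose determinant is}\qquad m-ab(m+2-a-b).
\]
If the type occurs, this determinant is $(-1)^r$ times a square, possibly
zero. Conversely, if $m\ne0$ and the determinant is $(-1)^r$ times a
non-zero square, then the type occurs, by Witt's theorem.

For $p=5$ and $n\equiv8\bmod10$ we have $m=2$. The types $(1,4)$ and
$(4,4)$ both give determinant $1$, and $u^\perp$ has discriminant $3$. For
$p=7$ and $n\equiv16\bmod28$ we have $m=1$ and $r$ odd. The types $(2,2)$
and $(2,6)$ both give determinant $5=-3^2$, and $u^\perp$ has discriminant
$1$. In both cases $u^\perp$ is anisotropic and the two products $ab$
differ, so Lemma~\ref{lem:average} applies.

Finally let $p=3$ and $n\equiv8\bmod12$, so that $m=1$ and
$r\equiv5\bmod6$. The determinant $1+ab(a+b)$ must be $0$ or $2$. This
forces $a=b\ne0$, so $ab=1$ for every admissible pair. The left side of
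(\ref{eq:edges}) is then $r=2$, while the right side is $1$. Hence there
is no certificate.
\end{proof}

\end{document}
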